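\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tm}{T_{max}}
\newcommand{\mc}{\mathfrak{m}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}

\begin{document}
\title{The second critical mass of a no-flux-Dirichlet\\ Keller-Segel system in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The system
\[
 u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v-kv+u \qquad\qquad(\star)
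\]
is considered in a disk of radius $R$, with $k>0$, zero flux for $u$ and zero boundary values for $v$.
It is shown that the mass has exactly one turning point along the curve of steady states, at a level
$\mc\in(8\pi,8\pi+k\pi R^2)$. This proves a conjecture of Fuhrmann, Lankeit and Winkler on the number of
steady states.

\smallskip\noindent
The same number is the exact threshold for unconditional blow-up, with no symmetry assumed on the data.
All solutions are global if the mass is at most $8\pi$, all of them blow up in finite time if it exceeds $\mc$,
and both behaviors occur in between. Every global solution converges to a steady state.
The upper bound for $\mc$ is asymptotically sharp as $kR^2\to0$ and as $kR^2\to\infty$.
\end{abstract}

\section{Introduction}
{\bf A model for actomyosin contraction.}\quad
We study the problem
\begin{equation}\label{P}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot(u\nabla v),\quad 0=\Delta v-kv+u, & x\in\Om,\ t>0,\\[1mm]
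 \partial_\nu u-u\partial_\nu v=v=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\Om,
 \end{array}\right.
\end{equation}
in a smoothly bounded domain $\Om\subset\R^n$, where $k\ge0$ and, except in Proposition \ref{virial}, $n=2$.
In the cell model of \cite{BFR,FLW}, $u$ is a myosin density and $v$ is the stress in the actin gel.
Initial data are always nonnegative and continuous in $\bom$, with mass $m=\io u_0>0$.
By \cite[Proposition 2.1]{FLW}, there is a unique maximal classical solution on an interval $(0,\tm)$.
It conserves mass, and $u$ is unbounded if $\tm<\infty$. The steady states are given by
\begin{equation}\label{S}
 -\Delta v+kv=u=\Lambda e^v\ \mbox{ in }\Om,\qquad v=0\ \mbox{ on }\pO,\qquad \Lambda>0 .
\end{equation}

\medskip\noindent
{\bf Two critical masses.}\quad
In planar domains, finite-time blow-up is impossible for $m<8\pi$ and possible for each $m>8\pi$
(\cite[Theorem A]{FLW}). Fuhrmann, Lankeit and Winkler introduced a second threshold $M^\star$, the infimum of the
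masses at which \emph{all} solutions blow up in finite time, and its analogue $m^\star$ for radial solutions in a ball.
They bounded $M^\star$ in strictly star-shaped domains, and for a disk $B_R$ and $k>0$ their Theorems 1.1 and 1.3 state that
\begin{equation}\label{old}
 8\pi<m^\star\le M^\star\le 8\pi+2k\pi R^2 .
\end{equation}
Their proof of the upper bound excludes bounded global solutions, and does not discuss unbounded ones.
From simulations they conjectured that \eqref{S} has one solution of mass $m$ if $m\le8\pi$ or $m=m^\star$,
and two if $8\pi<m<m^\star$ (\cite[Conjecture 5.2]{FLW}). They also observed numerically that the largest
stationary mass is roughly $8\pi+k\pi R^2$.

Uniqueness for $m\le8\pi$ is due to Wang, Wang and Yang \cite{WWY}, who also showed that the degree of the problem
vanishes for $m\in(8\pi,16\pi)$. Berlyand, Fuhrmann and Rybalko \cite{BFR} constructed a continuum of
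solutions and an analytic arc within it. I know of no earlier upper bound for the number of solutions beyond $8\pi$.
As for the evolution, Suzuki \cite{Suz13,Suz15} showed for $k=0$ that unbounded global solutions can occur only if
$m\in8\pi\N$; see also \cite{OSS}. Large-mass phenomena under Neumann conditions, where steady states
exist at every mass, are of a different kind (\cite{CS,WW}).

\medskip\noindent
{\bf Main results.}\quad
The first result counts the steady states.

\begin{theo}\label{T1}
Let $\Om=B_R\subset\R^2$ and $k>0$. There is a number $\mc$, depending only on $kR^2$ and satisfying
\begin{equation}\label{new}
 \max\big\{8\pi,\ k\pi R^2-17\pi\sqrt k\,R\big\}<\mc<8\pi+k\pi R^2,
\end{equation}
such that the number of solutions of \eqref{S} with $\io u=m$ is exactly
\[
 1\ \mbox{ if } 0<m\le8\pi,\qquad 2\ \mbox{ if } 8\pi<m<\mc,\qquad 1\ \mbox{ if } m=\mc,\qquad 0\ \mbox{ if } m>\mc .
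\]
\end{theo}

The second describes the evolution for all masses and all data, radial or not.

\begin{theo}\label{T2}
Let $\Om=B_R\subset\R^2$ and $k>0$. Every solution of \eqref{P} either blows up in finite time, or is global and
converges to a steady state uniformly in $\bom$. Moreover:
\begin{itemize}
\item[i)] If $m\le8\pi$, all solutions are global.
\item[ii)] If $8\pi<m\le\mc$, both alternatives occur.
\item[iii)] If $m>\mc$, all solutions blow up in finite time.
\end{itemize}
In particular, $m^\star=M^\star=\mc$.
\end{theo}

Together these theorems prove the conjecture, and they replace \eqref{old} by \eqref{new}, in which neither summand of
the upper bound admits a smaller constant factor. Degradation also rules out the infinite-time collapse that
occurs at $m=8\pi$ when $k=0$ (\cite{Suz13}).

Part of the argument needs no assumption on the shape of the domain. For $k=0$ the following statement is contained
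in \cite{Suz15}, where it is obtained by a different method.

\begin{theo}\label{T3}
Let $\Om\subset\R^2$ be a smoothly bounded domain, $k\ge0$ and $m\notin8\pi\N$. Then every global solution of mass
$m$ is bounded. All solutions of mass $m$ blow up in finite time if and only if \eqref{S} has no solution of mass $m$.
\end{theo}

In higher dimensions we do not identify the threshold. We only record that the second moment argument known for $k=0$
(\cite{Bil}) gives blow-up in finite time in the whole range of \cite[Theorem 1.1]{FLW}, where $|\pO|/\min(x\cdot\nu)$
stands in place of the integral below.

\begin{prop}\label{virial}
Let $n\ge2$, $k\ge0$ and $x\cdot\nu>0$ on $\pO$. If $m>2k|\Om|+2n\int_{\pO}(x\cdot\nu)^{-1}$, then $\tm<\infty$.
\end{prop}

\noindent
{\bf Ideas of the proofs.}\quad
As is common in exact multiplicity problems (cf.~\cite{KLO}), we show that the solution curve turns in the same
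direction at every turning point. Here the direction is given by the third moment of the linearized solution. The
main new observation is that this solution is convex, up to its minimum, as a function of the
\emph{cumulated mass} (Lemma \ref{convex}). The upper bound in \eqref{new} uses the test functions of Hersch
\cite{Her}; in the Neumann setting, Choi and Seo \cite{CS} use Hersch-type bounds to prove instability of steady states.

For the evolution we bound the energy from below in terms of its dissipation. This strategy goes back to Winkler
\cite{Win} (see also \cite{MLL}) in radial settings; Lemma \ref{energy} requires no symmetry.
We also use the symmetrization of Senba and Suzuki \cite{SS} and the exponential estimate of Brezis and Merle \cite{BM}.

\section{Densities with controlled dissipation}
In this section $\Om\subset\R^2$ is smoothly bounded, $k\ge0$, $m_0>0$, and $C$ denotes constants depending
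only on these. We consider positive $u\in C^1(\bom)$ with $\io u\le m_0$, extended by zero, and
$v=\io G(\cdot,y)u(y)dy$, where $G$ is the Dirichlet Green function of $-\Delta+k$. We put
\[
 \F=\io u\ln u-\frac12\io uv,\qquad \D=\io u|\nabla(\ln u-v)|^2,
\]
\[
 M(x,r)=\int_{B_r(x)}u,\qquad \tau(x,r)=\int_{|y-x|\ge r}\frac{r}{|y-x|}u(y)dy ,
\]
as well as $d(x)={\rm dist}(x,\pO)$ and $\ell={\rm diam}\,\Om$.

Write $G(x,y)=\Gamma(x-y)+H(x,y)$, where $\Gamma(x)=\frac1{2\pi}K_0(\sqrt k|x|)$ if $k>0$ and
$\Gamma(x)=-\frac1{2\pi}\ln|x|$ if $k=0$. Then $H$ is smooth in $\Om\times\Om$, and
\begin{equation}\label{G}
 0\le G(x,y)\le\frac1{2\pi}\ln\frac{\ell}{|x-y|},\qquad
 \Big|\nabla_xG(x,y)+\frac{x-y}{2\pi|x-y|^2}\Big|\le\frac{C}{d(x)} .
\end{equation}
Both follow from the maximum principle, applied for the second to $\nabla_xH(x,\cdot)$, whose boundary values are
$-\nabla\Gamma(x-\cdot)$. In particular $\|v\|_{L^2(\Om)}\le C$. As in \cite{BM}, \eqref{G} and Jensen's inequality
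give, for $p\ge1$,
\begin{equation}\label{BM}
 M(x,2r)\le M_1<\frac{4\pi}p\quad\Longrightarrow\quad\int_{B_r(x)\cap\Om}e^{pv}\le C(p,r,M_1).
\end{equation}
For smooth vector fields $X$ we have
\begin{equation}\label{CS}
 \Big|\io X\cdot(\nabla u-u\nabla v)\Big|\le\|X\|_{L^\infty}\sqrt{m_0\D}.
\end{equation}
With $S_X[\xi]=\xi\cdot(DX)\xi-\frac12|\xi|^2\,\nabla\cdot X$, the Pohozaev identity reads, in any dimension,
\begin{equation}\label{Poh0}
 -\io\Delta\varphi\,X\cdot\nabla\varphi=\io S_X[\nabla\varphi]
 +\int_{\pO}\Big(\frac12|\nabla\varphi|^2X\cdot\nu-\partial_\nu\varphi\,X\cdot\nabla\varphi\Big).
\end{equation}
Taking $\varphi=v$ yields
\begin{equation}\label{Poh}
 \io X\cdot(\nabla u-u\nabla v)=\int_{\pO}\Big(u+\frac12|\nabla v|^2\Big)X\cdot\nu
 +\io\Big(\frac k2v^2-u\Big)\nabla\cdot X-\io S_X[\nabla v].
\end{equation}

We first show that little mass can gather at the boundary.

\begin{lem}\label{bdry}
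If $x\in\bom$ and $d(x)\le4r$, then $M(x,r)^2\le Cr(1+\sqrt\D)$.
\end{lem}
\begin{proof}
Since $\pO$ has zero area, rational functions with poles off $\pO$ are dense in $C^0(\pO;\mathbb C)$
(Hartogs--Rosenthal theorem, \cite{Gam}). Approximating $2\nu$ and cutting off near the poles, we obtain
$X\in C^\infty(\bom;\R^2)$ which satisfies $X\cdot\nu\ge1$ on $\pO$ and is holomorphic outside a compact set $K\subset\Om$.
Thus $S_X=0$ outside $K$.

Fix $\zeta\in C_0^\infty(\Om)$ equal to $1$ near $K$, and let $v_1=-\frac1{2\pi}\ln|\cdot|*(\zeta u)$.
By \eqref{G}, $|\nabla(v-v_1)|\le C$ on $K$. Also $\nabla v_1$ is bounded in $L^1(\Om)$ and in $L^\infty(\pO)$.
Hence \eqref{Poh0} and symmetrization show that, up to errors bounded by $C$, the integral $\io S_X[\nabla v]$ equals
\[
 \io\zeta u\,X\cdot\nabla v_1=-\frac1{4\pi}\io\io\frac{(X(y)-X(z))\cdot(y-z)}{|y-z|^2}(\zeta u)(y)(\zeta u)(z)\,dydz ,
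\]
which is itself bounded by $C$. Now \eqref{CS} and \eqref{Poh} give $\int_{\pO}|\nabla v|^2\le C(1+\sqrt\D)$.

We may assume that $r$ is less than the radius of a uniform exterior ball. Pick $x'\notin\bom$ with
${\rm dist}(x',\Om)=r$ and $|x-x'|\le5r$. The function $\varphi(y)=r^2|y-x'|^{-2}$ is subharmonic in $\Om$ and at least
$\frac1{36}$ on $B_r(x)\cap\Om$, and $\|\varphi\|_{L^2(\Om)}\le Cr$, $\|\varphi\|_{L^2(\pO)}\le C\sqrt r$. Therefore
\[
 \frac{M(x,r)}{36}\le\io u\varphi\le k\io v\varphi-\int_{\pO}\varphi\,\partial_\nu v
 \le Cr+C\sqrt r\,\|\nabla v\|_{L^2(\pO)} .\qedhere
\]
\end{proof}

In the interior, the local mass is close to $0$ or to $8\pi$ on most scales.

\begin{lem}\label{inner}
If $x\in\Om$ and $4r\le d(x)$, then
\begin{equation}\label{loc}
 M(x,r)\,|M(x,r)-8\pi|\le C\Big(\tau(x,r)+\frac r{d(x)}+r\sqrt\D\Big).
\end{equation}
Moreover, for all $x\in\bom$,
\begin{equation}\label{int}
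 \int_0^\ell M(x,r)\,|M(x,r)-8\pi|\,\frac{dr}r\le C(1+\sqrt\D).
\end{equation}
\end{lem}
\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and let
$X(y)=(y-x)\chi(|y-x|/r)$. Then $\io X\cdot\nabla u=-2M+O(\tau)$, and by \eqref{G},
\[
 \io uX\cdot\nabla v=-\frac1{4\pi}\io\io\frac{(X(y)-X(z))\cdot(y-z)}{|y-z|^2}u(y)u(z)\,dydz+O\Big(\frac r{d(x)}\Big).
\]
The kernel equals $1$ on $B_r(x)\times B_r(x)$, and elsewhere its modulus is at most $Cr/\max\{|y-x|,|z-x|\}$. So the double
integral is $M^2+O(\tau)$, and \eqref{CS} gives \eqref{loc}.
To obtain \eqref{int}, use \eqref{loc} and $\int_0^\infty\tau(x,r)\frac{dr}r=\io u$ for $r\le d(x)/4$,
and Lemma \ref{bdry} for larger $r$.
\end{proof}

This suffices to control the energy.

\begin{lem}\label{energy}
We have $\F\ge-C(1+\sqrt\D)$. If $\io u\le8\pi$, then $\F\ge-C$.
\end{lem}
\begin{proof}
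The second claim follows from \eqref{G} and the logarithmic Hardy--Littlewood--Sobolev inequality (\cite{CL})
\[
 \int u\ln u+\frac2m\iint u(x)u(y)\ln|x-y|\,dxdy\ge m\ln\frac m{e\pi},\qquad m=\int u .
\]
So let $\io u>8\pi$, and write $A=1+\sqrt\D$. For $x\in\bom$ let $\eps(x)\in(0,\ell)$ be the least $r$ with
$M(x,r)=4\pi$. The function $\eps$ is $1$-Lipschitz. We have $M\le\frac1{4\pi}M|M-8\pi|$ for $r<\eps(x)$, and
$|M-8\pi|\le\frac1{4\pi}M|M-8\pi|$ for $r\ge\eps(x)$. By \eqref{G} and \eqref{int},
\[
 v(x)\le\frac1{2\pi}\int_0^\ell M(x,r)\frac{dr}r\le4\ln\frac\ell{\eps(x)}+CA,
 \qquad\mbox{whence}\qquad \F\ge\io u\ln(u\eps^2)-CA .
\]

Choose $x_1,x_2,\dots\in\bom$ successively, letting $x_i$ minimize $\eps$ among the points $x$ for which
$B_{\eps(x)}(x)$ is disjoint from all $B_{\eps(x_j)}(x_j)$ with $j<i$. The process stops after $N\le m_0/4\pi$ steps. Put
\[
 \eps_i=\eps(x_i),\qquad\delta_i(x)=\max\{\eps_i,|x-x_i|\},\qquad
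 \lambda_i=\min\Big\{\ln\frac{\delta_i}{\eps_i},\ \ln\frac\ell{\delta_i}\Big\}\ge0 .
\]
For each $x\in\Om$, the first chosen ball that meets $B_{\eps(x)}(x)$ has radius $\eps_i\le\eps(x)$, and hence
$\delta_i(x)\le2\eps(x)$ for this $i$.

Take $\rho_i\in(\eps_i,\ell)$ with $M(x_i,\rho_i)=8\pi$. By Fubini's theorem and \eqref{int},
\[
 \io u\lambda_i\le\int_{B_{\rho_i}(x_i)}u\ln\frac{\delta_i}{\eps_i}+\int_{\Om\setminus B_{\rho_i}(x_i)}u\ln\frac\ell{\delta_i}
 =\int_{\eps_i}^\ell|M(x_i,r)-8\pi|\frac{dr}r\le CA .
\]
The function $q=\sum_i\delta_i^{-2}e^{-\lambda_i}$ satisfies $q\ge\frac14\eps^{-2}e^{-\sum_i\lambda_i}$ and
$\io q\le\sum_i\io(\eps_i\delta_i^{-3}+\ell^{-1}\delta_i^{-1})\le5\pi N$. Since $u\ln\frac uq\ge u-q$, we conclude that
\[
 \io u\ln(u\eps^2)\ge\io u\ln\frac uq-m_0\ln4-\sum_i\io u\lambda_i\ge-CA .\qedhere
\]
\end{proof}

Finally we identify the limits of densities whose dissipation vanishes.

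\begin{lem}\label{limit}
Let $(u_j)$ be densities as above with $\D(u_j)\to0$ and $u_j\wto\mu$ as measures on $\bom$. Then along a subsequence,
$v_j\to v_\infty:=\int G(\cdot,y)d\mu(y)$ a.e., and one of the following holds.
\begin{itemize}
\item[a)] $(v_j)$ is bounded in $L^\infty(\Om)$, and $\mu$ is either zero or a steady state.
\item[b)] $\mu=8\pi\sum_{i=1}^N\delta_{x_i}$ with $N\ge1$ and distinct $x_i\in\Om$. If $\Om=B_R$, then $\mu=8\pi\delta_0$.
\end{itemize}
\end{lem}
\begin{proof}
Since $(v_j)$ is bounded in $W^{1,p}(\Om)$ for $p<2$, we may assume that $v_j\to v_\infty$ a.e.
As $v_j\ge0$, the functions $q_j=\sqrt{u_j}e^{-v_j/2}$ satisfy $\io q_j^2\le m_0$ and $4\io|\nabla q_j|^2\le\D(u_j)$.
So we may also assume that $q_j$ tends to a constant $\sqrt\Lambda\ge0$, a.e.\ and in every $L^p(\Om)$ with $p<\infty$.

Let $\Sigma$ be the finite set of points with $\mu(\{x\})\ge4\pi$. By Lemma \ref{bdry}, $\Sigma\subset\Om$.
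By \eqref{BM}, near each point of $\bom\setminus\Sigma$ the sequence $u_j=q_j^2e^{v_j}$ is bounded in some $L^p$ with $p>1$.
Hence $\mu=\Lambda e^{v_\infty}dx$ on $\bom\setminus\Sigma$. If $\Sigma=\emptyset$, elliptic regularity gives a).

Otherwise $e^{v_\infty}\ge c|x-x_i|^{-2}$ near each $x_i\in\Sigma$, which forces $\Lambda=0$. Letting first $j\to\infty$ and then
$r\to0$ in \eqref{loc} shows that each atom has mass $8\pi$.

Let now $\Om=B_R$, let $x_1$ be an atom of largest modulus, and suppose that $x_1\ne0$. Put $e=x_1/|x_1|$ and
$\tilde v=v_\infty-8\pi\Gamma(\cdot-x_1)$, which is smooth near $x_1$. We use \eqref{CS} with $X(y)=e\chi(|y-x_1|/r)$ for small
$r$. Then $\io X\cdot\nabla u_j\to0$, whereas
\[
 \io u_jX\cdot\nabla v_j=\io\io\Big\{\frac12(X(y)-X(z))\cdot\nabla\Gamma(y-z)+X(y)\cdot\nabla_yH(y,z)\Big\}u_j(y)u_j(z)\,dydz
\]
tends to $8\pi\,\partial_e\tilde v(x_1)$, because the kernel is bounded, and continuous near $\Sigma\times\Sigma$.
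Thus $\partial_e\tilde v(x_1)=0$.

Let $x^*$ be the reflection of $x$ in the line $\{x\cdot e=|x_1|\}$. The closure of the cap $\{x\in\Om:x\cdot e>|x_1|\}$ contains
no atom other than $x_1$. Hence $\tilde v(x^*)-\tilde v(x)=v_\infty(x^*)-v_\infty(x)$ is a supersolution of $-\Delta+k$ in the cap.
It vanishes on the chord and is positive on the open arc, so Hopf's lemma gives $\partial_e\tilde v(x_1)<0$,
a contradiction.
\end{proof}

\section{Steady states in a disk. Proof of Theorem \ref{T1}}
Replacing $(u,v)$ by $(k^{-1}u,v)(\cdot/\sqrt k)$ preserves the mass and turns $(k,R)$ into $(1,\sqrt kR)$.
So in this section $k=1$ and $\Om=B_R$.

Let $(u,v)$ solve \eqref{S}. Then $v>0$ in $\Om$, so that by \cite{GNN} and Hopf's lemma $v$ is radial with $v'<0$ on $(0,R]$.
Also $u(0)>v(0)$, since $\Delta v(0)\le0$ and equality would make $v$ constant. For the operator
\[
 L=\partial_r^2+\frac1r\partial_r+V,\qquad V=u-1,
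\]
differentiation of \eqref{S} gives
\begin{equation}\label{Lid}
 (L-r^{-2})v'=0,\qquad L(-rv')=2(u-v).
\end{equation}
All our information on nodal properties comes from the following maximum principle.

\begin{lem}\label{mp}
Let $\psi\in C^2(\bom)$ be radial with $L\psi\equiv\gamma$ for a constant $\gamma\ge0$. If $\psi(b)>0$ and $\psi'(b)>0$ for some
$b\in(0,R)$, then $\psi>0$ on $[b,R]$ and $\psi'(R)\ge0$.
\end{lem}
\begin{proof}
Let $a$ be the least $r\in[0,R]$ with $u(r)\le\max\{1,v(r)\}$, and $a=R$ if there is none.

\emph{Step 1: If $b<a$, then $\psi'>0$ on $[b,a)$.}
On $[0,a)$ we have $V>0$. There we set $\mathcal A\omega=r(\omega'/(rV))'+\omega$ and
\[
 g=u-v-(1+\ln\Lambda)_+=u-\ln u-c,\qquad c=\max\{1,-\ln\Lambda\}.
\]
Then $g>0$, because $u>v$ and $u-\ln u>1$. Moreover $g/V=1-\frac{\ln u}{u-1}-\frac{c-1}{u-1}$ has positive derivative with respect to $u>1$.
Since $g'=Vv'$, the functions $\overline\omega=r^2g$ and $\omega=r\psi'$ satisfy
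\[
 \mathcal A\overline\omega=2r(g/V)'-(1+\ln\Lambda)_+r^2<0,\qquad\mathcal A\omega=\gamma r(1/V)'\ge0 .
\]
If the claim fails, there are $0\le b_0<b<b_1<a$ with $\omega>0$ on $(b_0,b_1)$ and $\omega(b_0)=\omega(b_1)=0$. On this interval
$J=(\omega'\overline\omega-\omega\overline\omega')/(rV)$ has derivative
$(\overline\omega\mathcal A\omega-\omega\mathcal A\overline\omega)/r>0$. This contradicts $J(b_0)\ge0\ge J(b_1)$,
where $J(0)=0$.

\emph{Step 2.} If $a=R$ we are done. Otherwise we construct a piecewise smooth $\Theta\in C^1([a,R])$ with
\[
 \Theta>0,\qquad\Theta'\le0,\qquad\Theta'(R)=0,\qquad L\Theta\le0 .
\]
If $u(a)\le1$, take $\Theta\equiv1$. If not, then $u(a)=v(a)>1$. The convex function $\xi\mapsto\Lambda e^\xi-\xi$ is
positive at $0$, and vanishes with positive slope at $v(a)$. So there is $a'\in(a,R)$ with $u<v$ on $(a,a')$ and
$u(a')=v(a')<1$. Take $\Theta=-rv'$ on $[a,a']$ and continue it as a constant. The required properties follow from
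$(-rv')'=r(u-v)$ and \eqref{Lid}.

At $b'=\max\{a,b\}$ we have $\psi>0$ and $\psi'\ge0$. Thus $r(\psi'\Theta-\psi\Theta')$ is nonnegative at $b'$, and it is
nondecreasing as long as $\psi\ge0$. Hence $\psi/\Theta$ is nondecreasing on $[b',R]$, and both claims follow.
\end{proof}

As a first consequence, the steady states form a single curve.

\begin{lem}\label{curve}
For each $\beta\in\R$, \eqref{S} has exactly one solution with $u(0)=e^\beta$, and it depends smoothly on $\beta$.
\end{lem}
\begin{proof}
Consider the map $(v,c)\mapsto(\Delta v-v+e^{c+v},\,c+v(0))$, from radial $C^{2+\theta}$ functions vanishing on $\pO$, times $\R$,
to radial $C^\theta$ functions, times $\R$. At a solution its derivative is Fredholm of index zero. If $(h,-\gamma)$ lies in the
kernel, then $\psi=h-\gamma$ satisfies $L\psi=\gamma$, $\psi(0)=0$ and $\psi(R)=-\gamma$. We may assume $\gamma\ge0$. If $\gamma>0$, then
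$\psi''(0)>0$, and Lemma \ref{mp} gives $\psi(R)>0$, which is false. So $\gamma=0$ and $\psi\equiv0$.

Thus $\ln u(0)$ is a local diffeomorphism from the solution set to $\R$. It is proper, because $0\le v\le e^\beta$, $u\le e^\beta$ and
$e^{\beta-e^\beta}\le\Lambda\le e^\beta$. It is therefore a finite covering. For very negative $\beta$ these bounds put every solution on
the branch $\Lambda\mapsto v_\Lambda$ that the implicit function theorem provides near $(v,\Lambda)=(0,0)$. On that branch
$\Lambda e^{v_\Lambda(0)}$ is strictly increasing, so there is exactly one sheet.
\end{proof}

Let $m(\beta)$ be the mass along this curve, and put
\[
 h=\partial_\beta v,\qquad\gamma=-\partial_\beta\ln\Lambda,\qquad\psi=\partial_\beta\ln u=h-\gamma,\qquad y=\psi'/v' .
\]
Primes on $u,v,h,\psi,y$ still refer to $r$, and $y$ is continuous on $[0,R]$. We have
\begin{equation}\label{lin}
 \Delta h=h-u\psi,\qquad L\psi=\gamma,\qquad h(R)=0,\qquad\psi(0)=1,\qquad m'(\beta)=\io u\psi .
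\end{equation}
The next three lemmas concern a critical point of $m$.

\begin{lem}\label{shape}
If $m'(\beta)=0$, then $\gamma>0$, and there are $0<r_0<r_1<R$ with the following properties:
$\psi>0$ on $[0,r_0)$ and $\psi\le0$ on $[r_0,R]$; $y$ is positive and decreasing on $[0,r_1)$; and $h(r_1)=\min h<0$.
\end{lem}
\begin{proof}
Since $\io u\psi=0$, the function $-\psi$ is positive with positive derivative somewhere. If $\gamma\le0$, Lemma \ref{mp} applied to $-\psi$
gives $\gamma=-\psi(R)>0$. So $\gamma>0$ and $\psi(R)<0$. Applied to $\psi$, the lemma now shows that $\psi'\le0$ wherever $\psi>0$.
This gives $r_0$.

From $(L-r^{-2})\psi'=-uv'\psi$ and \eqref{Lid} we get
\[
 r(v')^2y'=-\int_0^r\rho\,u\,(v')^2\psi\,d\rho .
\]
The integral is positive on $(0,r_0]$ and nonincreasing afterwards. Hence for some $r_2\in(r_0,R]$, $y$ is strictly decreasing on
$[0,r_2]$ and nondecreasing on $[r_2,R]$. As $\psi$ is not constant on $[0,r_0]$, we have $y(0)>0$.

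By \eqref{lin}, $Rh'(R)=\int_0^Rrh\,dr$. Since $h(R)=0<h(0)$, this is incompatible with $h\ge0$. So $\min h<0$, whence $h'>0$, that is
$y<0$, somewhere. Therefore $y$ has a first zero $r_1\in(0,r_2)$. Now $h$ decreases on $[0,r_1]$, then increases, and is
possibly nonincreasing on a final interval, on which $h\ge h(R)=0$. Thus $h(r_1)=\min h$. Finally $\psi(r_1)<0$ implies
$r_0<r_1$.
\end{proof}

The key step is the following convexity property.

\begin{lem}\label{convex}
If $m'(\beta)=0$, then $\psi'/(ru)$ is strictly increasing on $(0,r_1)$.
\end{lem}
\begin{proof}
Let
\[
 Q=r^2(h-u\psi)-(2+rv')\,rh',\qquad T=(1-v)h,\qquad N=h+(v-1)y .
\]
Using $(rh')'=r(h-u\psi)$, $(rv')'=r(v-u)$ and $u'=uv'$, one computes
\begin{equation}\label{Q}
 \Big(\frac{\psi'}{ru}\Big)'=\frac Q{r^3u},\qquad Q'=r^2T'=r^2|v'|N .
\end{equation}
We have $Q(0)=0$ and $Q(r_1)=r_1^2\Delta h(r_1)\ge0$, and we must show that $Q>0$ on $(0,r_1)$. On this interval $v,h,y$ are decreasing and $y>0$.
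Consequently $N$ is strictly decreasing where $v\ge1$, positive where $v\ge1$ and $h>0$, and negative where $v<1$ and $h\le0$.

Let $I=\{r\in(0,r_1):v(r)<1,\ h(r)>0\}$. If $I$ is empty, then $N$ vanishes at most once, and can change sign only from positive to negative.
The boundary values of $Q$ then force $Q>0$.

Otherwise $I=(r_*,r^*)$ with $0\le r_*<r^*<r_1$ and $h(r^*)=0$. On $(0,r_*]$ we have $N>0$, hence $Q>0$. On $[r^*,r_1)$ we have
$N<0$, hence $Q>0$. On $I$ we have $T>0$, while $T(r^*)=0$. Integrating \eqref{Q} by parts, we find for $r\in I$ that
\[
 Q(r)=r^2T(r)-2\int_0^r\rho T\,d\rho\ \ge\ -2\int_0^{r^*}\rho T\,d\rho=Q(r^*)>0 .\qedhere
\]
\end{proof}

This fixes the direction in which the curve turns.

\begin{lem}\label{turn}
If $m'(\beta)=0$, then $m''(\beta)<0$.
\end{lem}
\begin{proof}
The functions $h_2=\partial_\beta h$ and $\psi_2=\partial_\beta\psi$ differ by a constant, and $\Delta h_2=h_2-u(\psi^2+\psi_2)$ with $h_2(R)=0$.
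Green's formula, \eqref{lin} and $\io u\psi=0$ give
\[
 \io u(\psi^2+\psi_2)(\psi+\gamma)=\io u\psi h_2=\io u\psi\psi_2 .
\]
Since $m''=\io u(\psi^2+\psi_2)$, this means that $\gamma m''=-\io u\psi^3$.

Write $\psi(r)=\Psi(w)$ with $w=\int_{B_r}u\in[0,m]$, and let $w_0,w_1$ correspond to $r_0,r_1$. By Lemmas \ref{shape} and \ref{convex}, $\Psi$ is
decreasing and strictly convex on $[0,w_1]$, positive exactly on $[0,w_0)$, and minimal at $w_1$. With $\sigma=|\Psi'(w_0)|$ and
$0<s<s'<s_1:=-\Psi(w_1)$, it follows that
\[
 |\{s<\Psi\le s'\}|\le\frac{s'-s}\sigma<|\{-s'\le\Psi<-s\}| .
\]
Hence $\delta(s)=|\{\Psi>s\}|-|\{\Psi<-s\}|$ is strictly increasing on $(0,s_1)$. It is nonnegative on $[s_1,\infty)$, so for some
$s_0\in[0,s_1]$ we have $(s-s_0)\delta(s)\ge0$ for all $s>0$. As $\int_0^\infty\delta=\io u\psi=0$, we obtain
\[
 \io u\psi^3=3\int_0^\infty(s^2-s_0^2)\,\delta(s)\,ds>0 .\qedhere
\]
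\end{proof}

It remains to estimate the mass. The upper bound is a further consequence of Lemma \ref{mp}.

\begin{lem}\label{upper}
Every solution of \eqref{S} satisfies $\io u<8\pi+\pi R^2$.
\end{lem}
\begin{proof}
Let $\eta$ be the regular radial solution of $L\eta=0$ with $\eta(0)=1$. Let $\rho$ be its first zero in $(0,R)$, or $\rho=R$ if there is none.
If $\rho<R$, Lemma \ref{mp} applied to $-\eta$ shows that $\eta<0$ on $(\rho,R]$ and $\eta'(R)\le0$. Put
\[
 \phi_0=\frac{\rho^2-r^2}{\rho^2+r^2},\qquad\phi_1=\frac{2\rho r}{\rho^2+r^2}.
\]
Since $\phi_0/\eta$ is smooth on $[0,R]$, an integration by parts gives
\[
 \int_0^R\big((\phi_0')^2-V\phi_0^2\big)r\,dr=\int_0^R\eta^2\Big\{\Big(\frac{\phi_0}\eta\Big)'\Big\}^2r\,dr+R\,\phi_0^2\frac{\eta'}\eta\Big|_{r=R}\ge0,
\]
the last term being absent if $\rho=R$. We repeat this with $\phi_1$ and the positive solution $-v'$ of $(L-r^{-2})\varphi=0$.
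Because $Rv''(R)/v'(R)=-1+R\Lambda/|v'(R)|>-1$, we get
\[
 \int_0^R\Big((\phi_1')^2+\frac{\phi_1^2}{r^2}-V\phi_1^2\Big)r\,dr>-\phi_1^2(R)=2\int_R^\infty\phi_1\phi_1'\,dr
 \ge-\int_R^\infty\Big((\phi_1')^2+\frac{\phi_1^2}{r^2}\Big)r\,dr .
\]
Adding the two inequalities and using $\phi_0^2+\phi_1^2=1$ shows that
\[
 \int_0^R(u-1)r\,dr<\int_0^\infty\Big((\phi_0')^2+(\phi_1')^2+\frac{\phi_1^2}{r^2}\Big)r\,dr
 =\int_0^\infty\frac{8\rho^2r}{(\rho^2+r^2)^2}dr=4 .\qedhere
\]
\end{proof}

\begin{lem}\label{lower}
There is a solution of \eqref{S} with $\io u>\pi R^2-17\pi R$.
\end{lem}
\begin{proof}
For $\Lambda=1/e$ the constants $0$ and $1$ are a sub- and a supersolution, so there is a solution with $0\le v\le1$. The function
$\xi=1-v$ satisfies $\Delta\xi=e^{-\xi}-1+\xi\ge\xi^2/3$. On the other hand $\overline\xi=72R^2(R^2-r^2)^{-2}$ satisfies
$\Delta\overline\xi\le\overline\xi^2/3$ and diverges at $\pO$. Hence $1-u\le\xi\le\min\{1,\overline\xi\}$, and
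\[
 \io(1-u)\le\pi\int_0^\infty\min\{1,72R^2s^{-2}\}\,ds=2\sqrt{72}\,\pi R<17\pi R .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly $m(\beta)\to0$ as $\beta\to-\infty$. Let $\beta_j\to\infty$. By Lemma \ref{upper} we can apply Lemma \ref{limit} along subsequences.
Case a) is impossible, since $\Lambda\le m/|\Om|$ is bounded while $u(0)=\Lambda e^{v(0)}$ is not. Hence $m(\beta)\to8\pi$ as $\beta\to\infty$, and
along a subsequence $v\to8\pi G(\cdot,0)=4\ln\frac1r+O(1)$ a.e.

With $w=\int_0^r\rho u\,d\rho$ and $z=\int_0^r\rho v\,d\rho\ge\frac12r^2v$, we have $(r^2u)'=(2-w+z)w'$. Integrating, we see that $W=m/2\pi$ satisfies
\[
 \frac12W(W-4)=\int_0^Rzw'\,dr-R^2\Lambda\ge\Lambda\Big(\frac12\int_0^Rr^3ve^v\,dr-R^2\Big).
\]
By Fatou's lemma the last integral diverges along our subsequence. Thus $m(\beta)>8\pi$ for some $\beta$, and $m$ attains a maximum $\mc>8\pi$.

By Lemma \ref{turn}, $m$ has no other critical point. So it increases strictly from $0$ to $\mc$, and then decreases strictly towards $8\pi$.
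Lemma \ref{curve} now gives the number of solutions, and Lemmas \ref{upper} and \ref{lower} give \eqref{new}.
\end{proof}

\section{Blow-up versus convergence. Proofs of Theorems \ref{T2} and \ref{T3}}
Let $(u,v)$ solve \eqref{P} in a smoothly bounded planar domain, with $k\ge0$. Constants may now depend on the solution.
For $t>0$, $u$ is positive in $\bom$ and $\F'=-\D$ (\cite[proof of Lemma 3.1]{FLW}). By \eqref{CS}, for Lipschitz functions $\varphi$,
\begin{equation}\label{move}
 \Big|\io\varphi\,\big(u(\cdot,t)-u(\cdot,s)\big)\Big|\le\|\nabla\varphi\|_{L^\infty}\Big(m(t-s)\int_s^t\D\Big)^{1/2},\qquad0<s<t<\tm .
\end{equation}
Let $\mathcal L$ be the set of weak-$*$ accumulation points of $u(\cdot,t)$, as measures on $\bom$, for $t\nearrow\tm$.
It is nonempty, compact and connected. We begin with a regularity criterion of a familiar type.

\begin{lem}\label{reg}
If no element of $\mathcal L$ has an atom, then $\tm=\infty$, and $(u(\cdot,t))_{t>1}$ is relatively compact in $C^0(\bom)$.
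\end{lem}
\begin{proof}
By compactness there is $r>0$ such that $M(x,2r)\le\pi$ for all $x\in\bom$ and all $t$ near $\tm$. So $\io e^v\le C$ by \eqref{BM}.
As $uv\le u\ln u+e^v$ and $\F$ is nonincreasing, $\io u\ln u$ is bounded. By elliptic regularity and interpolation,
\[
 \frac d{dt}\io u^2+\io|\nabla u|^2\le\io u^2|\nabla v|^2\le C\|u\|_{L^3}^2\|u\|_{L^{3/2}}^2\le C\|u\|_{L^3}^3 .
\]
The inequality $\|u\|_{L^3}^3\le\eps\|u\|_{W^{1,2}}^2\|u\ln u\|_{L^1}+C(\eps)\|u\|_{L^1}$ of \cite{BHN}, valid for all $\eps>0$, now
bounds $\|u\|_{L^2}$, and hence $\|\nabla v\|_{L^4}$. Next,
\[
 \frac d{dt}\io u^3+\frac43\io|\nabla u^{3/2}|^2\le3\|\nabla v\|_{L^4}^2\|u^{3/2}\|_{L^4}^2 ,
\]
so the Gagliardo--Nirenberg inequality bounds $\|u\|_{L^3}$, and hence $\|\nabla v\|_{L^\infty}$. Linear parabolic theory then yields
$L^\infty$ and H\"older bounds for $u$, as in the proofs of \cite[Lemmas 2.2 and 3.1]{FLW}.
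\end{proof}

The energy estimate restricts the behavior of global solutions.

\begin{lem}\label{global}
If $\tm=\infty$, then each $\mu\in\mathcal L$ is either a steady state of mass $m$ or as in Lemma \ref{limit} b).
\end{lem}
\begin{proof}
With the constant $C$ from Lemma \ref{energy}, the function $f=-\F-C$ satisfies $f'\ge f_+^2/C^2$. Since $f$ is finite for all $t>0$, it is never
positive. Therefore $\int_1^\infty\D<\infty$. If $t_j\to\infty$ and $u(\cdot,t_j)\wto\mu$, choose $s_j\in(t_j,t_j+1)$ with $\D(s_j)\to0$.
By \eqref{move} also $u(\cdot,s_j)\wto\mu$, and Lemma \ref{limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $m\notin8\pi\N$ and $\tm=\infty$, then by Lemma \ref{global} the nonempty set $\mathcal L$ consists of steady states of mass $m$, and $u$ is bounded by
Lemma \ref{reg}. Conversely, every steady state is a global solution.
\end{proof}

The mass $8\pi$ needs a separate argument, which is based on a localized variance.

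\begin{lem}\label{crit}
Let $m=8\pi$ and $x_0\in\Om$, and suppose that $\mathcal L=\{8\pi\delta_{x_0}\}$. Then $\tm=\infty$. If $\Om=B_R$, $x_0=0$ and $k>0$, this situation
cannot occur at all.
\end{lem}
\begin{proof}
Translate so that $x_0=0$. Let $\phi\in W^{2,\infty}$ be radial and nondecreasing, equal to $|x|^2$ on some $B_{2\delta}$, and constant outside a
compact disk in $\Om$. With $\chi$ as in Lemma \ref{inner}, put $\Xi(x)=x\chi(|x|/\delta)$ and
\[
 b(t)=\frac1{8\pi}\io u\,\Xi,\qquad Y(t)=\io u\phi-8\pi|b|^2=\io u\big(\phi-|\Xi|^2+|\Xi-b|^2\big).
\]
Then $Y>0$, while $b\to0$ and $Y\to0$ as $t\nearrow\tm$. By symmetrization,
$Y'=\iint K_{\phi-2b\cdot\Xi}(x,y)u(x)u(y)\,dxdy$, where
\[
 K_\varphi(x,y)=\frac{\Delta\varphi(x)+\Delta\varphi(y)}{16\pi}+\frac12\Big(\nabla\varphi(x)\cdot\nabla_xG(x,y)+\nabla\varphi(y)\cdot\nabla_yG(x,y)\Big).
\]
By \eqref{G}, $K_\phi$ is bounded, and $K_{\phi-2b\cdot\Xi}=K_\phi+O(|b|)$.

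For $\rho\in(0,\delta)$ let $I=\int_{B_\rho}u|x-b|^2$ and $P=\int_{\Om\setminus B_\rho}u$. For $t$ near $\tm$ we have
\begin{equation}\label{IP}
 I+\frac{\rho^2}2P\le Y,\qquad\Big|\int_{B_\rho}u\,(x-b)\Big|=\Big|\int_{\Om\setminus B_\rho}u\,(\Xi-b)\Big|\le CP .
\end{equation}
On $B_\rho\times B_\rho$ the kernel $K_{\phi-2b\cdot\Xi}$ equals
\[
 \kappa(x-y)+(x-b)\cdot\nabla_xH(x,y)+(y-b)\cdot\nabla_yH(x,y),\qquad\kappa(\xi)=\frac1{2\pi}+\xi\cdot\nabla\Gamma(\xi).
\]
Here $\kappa=0$ if $k=0$. If $k>0$, then $\kappa(\xi)=k\int_0^{|\xi|}s\Gamma(s)ds\ge\frac k2\Gamma(|\xi|)|\xi|^2$.
Expanding $\nabla H$ at $(b,b)$ and using \eqref{IP}, we see that $B_\rho\times B_\rho$ contributes to $Y'$ at least
\begin{equation}\label{inin}
 \int_{B_\rho}\int_{B_\rho}\kappa(x-y)u(x)u(y)\,dxdy-C_1I-C_1|\nabla_xH(b,b)|\,P,
\end{equation}
with $C_1$ independent of $\rho$. All other pairs $(x,y)$ contribute $O(P)$. Hence $Y'\ge-CY$ near $\tm$, which excludes $\tm<\infty$.

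Now let $\Om=B_R$ and $k>0$. We choose $\phi$ specially. Let $v_\infty=8\pi G(\cdot,0)$, so that $4+rv_\infty'=z:=k\int_0^rsv_\infty\,ds\ge cr^2$ with some $c>0$.
Put
\[
 p_0=2r^2e^{v_\infty},\qquad E=4\int_r^Rse^{v_\infty}ds,\qquad p=\min\big\{p_0,\ (E+r-2R)_+\big\}.
\]
As $(p_0-E)'=2re^{v_\infty}z$ is not integrable at $0$, we have $E-p_0\to\infty$ as $r\to0$. Thus $p=p_0$ near $0$, and $p=0$ near $R$.
Therefore $\phi(0)=0$ and $\phi'=p/(re^{v_\infty})$ define an admissible $\phi$, and
\[
 16\pi K_\phi(x,0)=\Delta\phi+v_\infty'\phi'+4=\frac{p'+4re^{v_\infty}}{re^{v_\infty}} .
\]
The numerator is a.e.\ equal to one of $2re^{v_\infty}z$, $1$ and $4re^{v_\infty}$. So $K_\phi(\cdot,0)$ has a positive lower bound outside each $B_\rho$.

Fix $\rho$ so small that $\frac k2\Gamma(2\rho)\ge C_1$. By \eqref{IP}, for large $t$,
\[
 \int_{B_\rho}\int_{B_\rho}|x-y|^2u(x)u(y)\,dxdy=2I\int_{B_\rho}u-2\Big|\int_{B_\rho}u\,(x-b)\Big|^2\ge I-CP^2 .
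\]
Since $\nabla_xH(0,0)=0$ by symmetry, and $P\to0$, the quantity \eqref{inin} is at least $-o(1)P$.

There are $c'>0$ and $\rho'\in(0,\rho)$ such that $K_\phi(x,y)\ge c'$ for $|x|\ge\rho$ and $|y|\le\rho'$. The mass outside $B_{\rho'}$ tends to $0$,
so the pairs outside $B_\rho\times B_\rho$ contribute at least $(16\pi c'-o(1))P$. Altogether $Y'\ge0$ for large $t$. This contradicts $0<Y\to0$.
\end{proof}

\begin{lem}\label{sub}
If $m\le8\pi$, then $\tm=\infty$.
\end{lem}
\begin{proof}
Suppose that $T=\tm<\infty$. By Lemma \ref{energy}, $\D$ is integrable near $T$. So by \eqref{move}, $\mathcal L=\{\mu\}$ for some $\mu$, and
\[
 \Big|\io\varphi\,u(\cdot,t)-\int\varphi\,d\mu\Big|\le\|\nabla\varphi\|_{L^\infty}\cdot o\big(\sqrt{T-t}\big).
\]
Moreover there are $t_j\nearrow T$ such that $r_j=\sqrt{T-t_j}$ satisfies $r_j^2\D(t_j)\to0$. Taking cut-off functions on the scale $r_j$ for $\varphi$, we
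see that at the times $t_j$ we have $M(x,\lambda r_j)\to\mu(\{x\})$ for all $x\in\bom$ and $\lambda>0$. Consequently $\tau(x,r_j)\to0$.

By Lemma \ref{bdry}, $\mu$ has no atom on $\pO$. By \eqref{loc}, each atom in $\Om$ has mass $8\pi$. Lemma \ref{reg} shows that there is an atom.
Hence $m=8\pi$ and $\mu=8\pi\delta_{x_0}$ with $x_0\in\Om$, contrary to Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\tm=\infty$. By Lemma \ref{global} and Theorem \ref{T1}, the connected set $\mathcal L$ is finite, so it is a single point.
By Lemma \ref{crit} this point is not $8\pi\delta_0$. It is therefore a steady state of mass $m$, and the convergence is uniform by Lemma \ref{reg}.

In particular $m\le\mc$, which proves iii). Part i) is Lemma \ref{sub}. In ii), global solutions are provided by the steady states, and
exploding ones by \cite[Theorem A]{FLW}. Since the steady states are radial, $m^\star=M^\star=\mc$.
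\end{proof}

\begin{proof}[Proof of Proposition \ref{virial}]
Let $Z=nk\io v^2+\int_{\pO}|\nabla v|^2\,x\cdot\nu$ and $A=\frac kn|\Om|+\int_{\pO}(x\cdot\nu)^{-1}$. Since $m=k\io v+\int_{\pO}|\nabla v|$, the
Cauchy--Schwarz inequality gives $m^2\le AZ$. For $X=x$ we have $S_X\le0$, so that \eqref{Poh} yields
\[
 \frac d{dt}\io u|x|^2\le2nm-Z\le m\Big(2n-\frac mA\Big).
\]
The right-hand side is a negative constant, and hence $\tm<\infty$.
\end{proof}

\end{document}
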